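\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\PNP}{P^{\mathit{NP}}_{||}}
\newcommand{\NP}{\mathit{NP}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Linear or Intractable:\\ A Dichotomy for Local Aggregation Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We introduce \emph{local} aggregation rules. Under such a rule, the points
that a ballot awards to an outcome are a sum of positional terms and of terms
that each involve boundedly many alternatives. Examples include the Borda
count, Kemeny's rule, and the setwise and squared Kemeny rules. Which local
rules are tractable? We answer this for every one that satisfies a weak Pareto
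condition. Ballots may be linear or weak orders, and outcomes may be rankings
or ordered partitions with prescribed class sizes. Either the rule is a linear
assignment problem, or its winner problem is complete for $\PNP$. For rankings
there are exactly three obstructions to linearity, one of which is sensitivity
to majority cycles. Among the ranking rules in our class that satisfy
cancellation, only Borda's is tractable unless $P=\NP$. We also settle a
conjecture of Zwicker: the $(3,3)$-Kemeny rule is tractable when the cyclic
component is one simple cycle, but $\NP$-hard when it is a sum of two.
\end{abstract}

\section{Introduction}

Bartholdi, Tovey, and Trick (1989) proved that Kemeny's rule is $\NP$-hard,
and Hemaspaandra, Spakowski, and Vogel (2005) identified its exact complexity
as $\PNP$. Zwicker (2018) placed it in the family of $(j,k)$-Kemeny rules,
which aggregate weak orders with $j$ classes into a weak order with $k$
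classes. These rules are easy if $j=2$ or $k=2$ and hard otherwise, and he
traced the difference to the cyclic component of the pairwise margins. Other
relatives of Kemeny's rule have since been proved hard by separate reductions
(Gilbert, Portoleau, \& Spanjaard, 2022; Lederer, Peters, \& W\k{a}s, 2024).

Is there a single explanation, one that also covers rules nobody has yet
proposed? We give one for all neutral scoring rules that compare a ballot with
an outcome on boundedly many alternatives at a time. Call such a rule
\emph{linear} if the score of an outcome is a sum of separate contributions,
one for each alternative and the place it receives. A linear rule is computed
by solving an assignment problem. Our central result is that, under a weak
Pareto condition, \emph{every other rule in the class is complete for $\PNP$}.
A finite calculation decides which case holds. Table 1 lists some special
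cases.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}
\hline
\textbf{Rule} & \textbf{Complexity}\\ \hline\hline
Borda count; footrule aggregation; approval ranking & $P$\\ \hline
Kemeny, with linear or $j$-class ballots, $j\ge3$ & $\PNP$-complete\\ \hline
Setwise Kemeny, with any fixed bound on the sets & $\PNP$-complete\\ \hline
$p$th power of Kendall or Spearman distance, $p\ge2$ & $\PNP$-complete\\ \hline
Margins weighted by (difference in position)$^p$, $p\ge2$ & $\PNP$-complete\\ \hline
$(j,k)$-Kemeny, prescribed sizes, $j=2$ or $k=2$ & $P$\\ \hline
$(j,k)$-Kemeny, prescribed sizes, $j,k\ge3$ & $\PNP$-complete\\ \hline
\end{tabular}
\caption{Special cases of Theorems 1 and 2. Here $p$ is a fixed integer.}
\end{table}

The proof shows that a ranking rule can fail to be linear in just three ways.
Two separate swaps may interact, the rule may respond to a cycle on three
alternatives, or the value of a swap may depend on which alternatives lie
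above it. Each failure has a witness of bounded size. We magnify the witness
by cloning its other alternatives, until it behaves almost exactly like one of
three fixed gadgets, whatever the rule may be.

Section 2 defines local rules, and Section 3 describes the obstructions to
linearity. Section 4 proves the dichotomy, as Theorem 1 (hardness) and
Theorem 2 (easiness). Section 5 justifies Table 1, derives a computational
characterization of the Borda count (Theorem 3), and resolves Zwicker's
conjecture on simple cyclic components (Theorem 4). Section 6 discusses
related work and the limits of the classification.

\section{Preliminaries}

Let $A$ be a set of $m$ alternatives. We fix a \emph{ballot format}: either
linear orders, or weak orders with at most $j$ indifference classes, where
$2\le j\le\infty$. A \emph{profile} is a nonempty list of ballots, written out
in full. We also fix an \emph{outcome format}, of one of two kinds.
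\begin{itemize}
\item A \emph{ranking} is a bijection $\sigma:A\to\{1,\dots,m\}$, with $1$ as
the top place. We also write rankings as words. A \emph{prefix} is the set of
alternatives in the first $i$ places, $0\le i\le m$. For $T\subseteq A$, the
restriction $\sigma|_T$ records the relative order of $T$.
\item A \emph{$k$-partition}, for fixed $k\ge2$, is a map
$\sigma:A\to\{1,\dots,k\}$. The sizes of its classes are prescribed as part of
the input, and each is at least $2$. Here $\sigma|_T$ records the class of
each member of $T$.
\end{itemize}
A permutation $g$ of $A$ acts on ballots and outcomes by renaming: in
$g\sigma$, the alternative $gx$ has the place that $x$ has in $\sigma$. This
action is transitive on outcomes.

A generalized scoring rule (Myerson, 1995; Zwicker, 2008; Conitzer, Rognlie,
\& Xia, 2009) lets each ballot $\pi$ award $s(\pi,\sigma)$ points to each
outcome $\sigma$. The \emph{winners} are the outcomes with greatest total.

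\begin{definition}
Such a rule is \emph{local} if, for some fixed $r\ge1$ and all $m\ge r$,
\begin{equation}\label{local}
s(\pi,\sigma)=\sum_{x\in A}a(\pi,x,\sigma(x))
 +\sum_{T\subseteq A,\ |T|=r}\varphi_m(\pi|_T,\sigma|_T).
\end{equation}
Here $a$ is integer-valued, polynomially bounded in $m$, computable in
polynomial time, and satisfies $a(g\pi,gx,i)=a(\pi,x,i)$. The value
$\varphi_m(\pi|_T,\sigma|_T)$ depends only on $m$ and the isomorphism type of
the pair. For each of the finitely many types it is an integer polynomial
in $m$.
\end{definition}

Local rules are neutral: $s(g\pi,g\sigma)=s(\pi,\sigma)$. Terms involving
$t<r$ alternatives are also covered. We spread such a term evenly over the
$\binom{m-t}{r-t}$ sets of size $r$ containing them and clear denominators,
which does not change the winners. Consequently local scores with $a=0$ are
closed under sums and products, up to this rescaling. The position of $x$ in a
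ranking is one more than the number of alternatives above it, so weights that
are polynomials in the positions are covered too.

An outcome \emph{respects} $B\subseteq A$ if $\sigma(x)\le\sigma(y)$ for all
$x\in B$ and $y\notin B$.

\begin{definition}
A rule is \emph{block Pareto} if, whenever all voters strictly prefer each
member of $B$ to each non-member, every winner respects $B$.
\end{definition}

\begin{definition}
A function $f$ on outcomes is \emph{linear} if
$f(\sigma)=\sum_x c(x,\sigma(x))$ for some numbers $c(x,i)$. A local rule is
\emph{linear} if $s(\pi,\cdot)$ is linear for every $m\ge r+4$, every ballot
$\pi$, and every permitted choice of class sizes.
\end{definition}

Linearity does not require $\varphi=0$. For example, Spearman's distance
$\sum_x(\pi(x)-\sigma(x))^2$ is linear, but can be written entirely in terms
of pairs and triples.

The \emph{winner problem} takes a profile and alternatives $x,y$, and asks
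whether some winner has $\sigma(x)<\sigma(y)$. Recall that $\PNP$ is the class
of problems solvable in polynomial time with parallel queries to $\NP$, or
equivalently with logarithmically many adaptive queries.

\section{The Obstructions to Linearity}

For distinct alternatives $W=(x,y,z)$, let $G_W$ be the group of all their
permutations. For $W=(x,y,u,v)$, let $G_W$ be the group of order four
generated by $(x\,y)$ and $(u\,v)$. In both cases put
\[
\partial_W f(\sigma)=\sum_{g\in G_W}\sgn(g)\,f(g\sigma),
\qquad\text{so that}\qquad
\partial_W f(g\sigma)=\sgn(g)\,\partial_W f(\sigma)\quad(g\in G_W).
\]
Every alternative is fixed by some odd member of $G_W$. Hence
$\partial_Wf=0$ for linear $f$.

\begin{definition}
For rankings, a \emph{test} is a pair $(\sigma,W)$ of one of three types,
where $\alpha,\beta,\gamma$ are possibly empty words:
\[
\begin{array}{lll}
\text{I (interaction):}& \sigma=\alpha\,xy\,\beta\,uv\,\gamma,&W=(x,y,u,v);\\
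\text{II (cycle):}& \sigma=\alpha\,xyz\,\gamma,&W=(x,y,z);\\
\text{III (context):}& \sigma=\alpha\,uxyv\,\gamma,&W=(x,y,u,v).
\end{array}
\]
For $k$-partitions, a test has $W=(x,y,u,v)$ with $\sigma(y)=\sigma(x)+1$ and
$\sigma(v)=\sigma(u)+1$. Its type is $(\sigma(x),\sigma(u))$. The \emph{value}
of a test on $f$ is $\partial_Wf(\sigma)$.
\end{definition}

\begin{example}
Let $w(x,y)$ be the number of voters preferring $x$ to $y$ minus the number
preferring $y$ to $x$. The Kemeny score is
$\sum_{\sigma(x)<\sigma(y)}w(x,y)$. Its type II tests have value
$2\bigl(w(x,y)+w(y,z)+w(z,x)\bigr)$. These all vanish exactly when $w$ has no
cyclic component.
\end{example}

\begin{lemma}\label{rank}
Let $f$ be a function on rankings, with $m\ge4$.
\begin{enumerate}
\item If all tests of type I vanish, then for $W=(x,y,z)$,
\[
\partial_Wf(\alpha\,x\,\beta\,y\,\beta'\,z\,\gamma)
=\partial_Wf(\alpha\beta\,xyz\,\beta'\gamma).
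\]
\item If all tests of types I and II vanish, there is a set function $h$ with
$f(\sigma)=\sum_P h(P)$, the sum being over the prefixes of $\sigma$.
\item If all tests vanish, then $f$ is linear.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose type I vanishes. Then $f(\alpha xy\gamma)-f(\alpha yx\gamma)$ is
unchanged by adjacent swaps inside $\alpha$ or $\gamma$. We may therefore
write it as $\delta(x,y\mid S)$, where $S$ is the set of letters of $\alpha$.

(1) Move $x$ down past an unmarked alternative $u$. The change in
$\partial_Wf$ is, up to sign, $\sum_g\sgn(g)\delta(gx,u\mid S)$, where $S$
contains none of $x,y,z$. The terms for $g$ and $g\circ(y\,z)$ cancel.
Likewise, moving $z$ up past $u$ gives $\sum_g\sgn(g)\delta(u,gz\mid gS)$,
where $S$ contains both $x$ and $y$. Now the terms for $g$ and
$g\circ(x\,y)$ cancel. Such moves bring $x$ and $z$ next to $y$.

(2) Any function of the form $\sum_Ph(P)$ vanishes on tests of types I and II,
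because in such a test each prefix is preserved by an odd member of $G_W$.

Fix a reference ranking. For $P\subseteq A$, let $\sigma_P$ list $P$ and then
$A\setminus P$, each in reference order. Let $h(\emptyset)$ be the value of
$f$ on the reference ranking, and let $h=0$ on its other prefixes. Now suppose
$P$ is not a reference prefix, and $P'\ne P$ is a prefix of $\sigma_P$. Every
inversion of $\sigma_{P'}$ is an inversion of $\sigma_P$. The inversion formed
by the last member of $P$ and the first member of $A\setminus P$ is absent
from $\sigma_{P'}$. So we can define $h(P)$, by induction on the number of
inversions of $\sigma_P$, to make
$f'=f-\sum_Ph(P)$ vanish on every $\sigma_P$. These are the rankings with at
most one descent.

Any other ranking $\sigma$ has two descents. If they occupy disjoint pairs of
places, a type I test expresses $f'(\sigma)$ through three rankings with fewer
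inversions. If they overlap, a type II test expresses it through five such
rankings. By induction $f'=0$.

(3) A type III test has value
$\delta(x,y\mid S\cup\{u\})-\delta(x,y\mid S\cup\{v\})$. Sets of equal size
are connected by single exchanges, so $\delta(x,y\mid S)=\delta_i(x,y)$
depends on $S$ only through $i=|S|+1$. By part 2,
$\delta(x,y\mid S)=h(S\cup\{x\})-h(S\cup\{y\})$. It follows that
\begin{equation}\label{triangle}
\delta_i(x,y)+\delta_i(y,z)+\delta_i(z,x)=0.
\end{equation}
Indeed, for $i\le m-2$ we can use one set $S$ for all three terms, while
$\delta_{m-1}(x,y)=h(A\setminus\{y\})-h(A\setminus\{x\})$.

Fix $z$, and put $\lambda_i(x)=\delta_i(x,z)$ and $\lambda_i(z)=0$. Then
$\delta_i(x,y)=\lambda_i(x)-\lambda_i(y)$. Hence
\begin{equation}\label{linearform}
f(\sigma)=\text{constant}+\sum_i\ \sum_{x:\ \sigma(x)\le i}\lambda_i(x),
\end{equation}
since the two sides change equally under every adjacent swap.
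\end{proof}

\begin{lemma}\label{part}
A function on $k$-partitions is linear if all its tests vanish.
\end{lemma}

\begin{proof}
Suppose $\sigma(x)=i$ and $\sigma(y)=i+1$. The difference
$f(\sigma)-f((x\,y)\sigma)$ is unchanged when two other alternatives in
consecutive classes are swapped. Every class is still nonempty after $x$ and
$y$ are removed, so such swaps connect all arrangements of the other
alternatives. The difference is thus an antisymmetric function
$\delta_i(x,y)$. Put one of $x,y,z$ in class $i$ and the other two in class
$i+1$, and rotate them. This gives \eqref{triangle}, and \eqref{linearform}
follows as before.
\end{proof}

\section{A Dichotomy for Local Rules}

\begin{theorem}\label{hard}
Consider a local, block Pareto rule that is not linear, with any of the ballot
formats. Its winner problem is $\PNP$-complete, and finding a winner is
$\NP$-hard, in both of the following cases:
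\begin{enumerate}
\item the outcomes are rankings;
\item the outcomes are $k$-partitions.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{easy}
For a linear local rule, one can find a winner and solve the winner problem in
polynomial time. Whether a local rule is linear is decidable from the
polynomials $\varphi_m$.
\end{theorem}

Two lemmas prepare the reductions. The first lets us subtract ballots and
confine alternatives to chosen parts of the outcome. It plays the role that
the constructions of McGarvey (1953) and Debord (1987) play for pairwise
rules. Given a partition of $A$ into ordered \emph{blocks}
$A_1>\dots>A_t$, call an outcome \emph{admissible} if it respects every set
$A_1\cup\dots\cup A_i$.

\begin{lemma}\label{control}
Fix a local, block Pareto rule. Let blocks be given, along with an integer
combination $F=\sum_\pi c_\pi s(\pi,\cdot)$. If ballots are weak orders,
assume that those occurring in $F$ have at most $r+4$ classes. In time
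polynomial in $m$ and $\sum|c_\pi|$, one can construct a profile whose winners
are exactly the maximizers of $F$ among admissible outcomes.
\end{lemma}

\begin{proof}
We use a standard fact. For fixed $r$ and $d$, one can list polynomially many
functions from a given set to a group of order $d$, including the zero
function, whose values at any $r$ points are independent and uniform. For
prime $d$, evaluate the polynomials of degree less than $r$ over a large enough
extension of $\mathbb F_d$, and apply a linear map onto $\mathbb F_d$. For
other $d$, take products.

\emph{Balanced lists.} For $B\subseteq A$ we need a polynomial-size list
$\mathcal D(B)$ of linear orders on $B$ with two properties. Every set of at
most $r$ members is ordered uniformly, and every member takes every place
equally often. Lists with the first property are due to Itoh, Takei, and Tarui
(2000); we include a construction. Embed $B$ in a prime field of order at most
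$2|B|$. Sort $B$ by the values of a random monic polynomial of degree $r$.
These values are $r$-wise independent, and each is taken at most $r$ times.
Break the ties using $r$-wise independent uniform orders of $\{1,\dots,r\}$,
one for each value, chosen independently of the polynomial. The resulting
distribution on the orders of any set of size at most $r$ is symmetric, hence
uniform. To obtain the second property, apply all powers of a fixed cyclic
renaming of $B$.

\emph{Subtracting a ballot $\pi$.} It suffices to find a polynomial-size list
containing $\pi$ whose total score is constant. The rest of that list then
contributes $-s(\pi,\cdot)$ plus a constant. For linear ballots, rename
$\mathcal D(A)$ so that it contains $\pi$. For a weak order with $d$ classes,
regard $\pi$ as a map into a group of order $d$ with a fixed ordering of its
elements. Add to it each function from the standard list, and then apply all
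powers of a cyclic renaming of $A$. In either case, the restrictions to
$r$-sets have a distribution that is invariant under renaming. The second sum
in \eqref{local} therefore has the same total for all outcomes. The cyclic
renamings ensure this for the first sum.

\emph{Enforcing a cut.} For each proper subset $B=A_1\cup\dots\cup A_i$,
define a profile $\Pi_B$. With weak orders it is the single ballot
$B>A\setminus B$. With linear orders it consists of all concatenations of a
member of $\mathcal D(B)$ with a member of $\mathcal D(A\setminus B)$. In the
latter case its total score is proportional to that of the profile of all
orders with $B$ on top. In both cases, then, the total is invariant under
renamings that preserve $B$, so all outcomes respecting $B$ are tied. By the
block Pareto condition and integrality, every other outcome scores at least
$1$ less.

Take a profile with total score $F$ plus a constant, and add more than
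$2\max|F|$ copies of each $\Pi_B$. A polynomial bound on $\max|F|$ is available
from \eqref{local}.
\end{proof}

Next we reduce all tests to finitely many. A \emph{small test} is a test
together with a ballot, on the alternatives of $W$ and exactly $r$ others.
Class sizes are unrestricted in a small test. Define
\[
\psi_m(\pi,\sigma,W)=\sum_{|T|=r}
\binom{m-|W|-|T\setminus W|}{r-|T\setminus W|}^{-1}
\sum_{g\in G_W}\sgn(g)\,\varphi_m\bigl(\pi|_T,(g\sigma)|_T\bigr),
\]
where $T$ ranges over subsets of the small test. This is a rational function
of $m$, defined for $m\ge r+4$. For any test and ballot on $m\ge r+4$
alternatives,
\begin{equation}\label{sum}
\partial_Ws(\pi,\cdot)(\sigma)=\sum_{U\subseteq A\setminus W,\ |U|=r}
\psi_m\bigl(\pi|_{W\cup U},\sigma|_{W\cup U},W\bigr).
\end{equation}
Indeed, $\partial_W$ removes the positional terms, and the binomial
coefficient counts the sets $U$ with $T\subseteq W\cup U$.

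Call a type of test \emph{present} if $\psi_m$ is a nonzero rational function
for some small test of that type. By \eqref{sum}, all tests of an absent type
vanish when $m\ge r+4$. The second lemma says that a present type can be given
an almost constant nonzero value, regardless of where many other alternatives
are placed. Its implied constants depend only on the rule.

\begin{lemma}\label{stable}
Fix a present type, and let $4\le N\le M$. In time polynomial in $M$ one can
construct a set $C$ of $\Theta(M)$ background alternatives, an arrangement of
$C$, and a number $\Lambda\ne0$ with the following property.

Let $Y$ be a set of $N$ further alternatives, let $A=C\cup Y$, and let $W$ be
a tuple of distinct members of $Y$ of the appropriate length. One can
construct a ballot $\pi_W$ such that
$\Gamma_W=\partial_Ws(\pi_W,\cdot)$ satisfies
\[
\Gamma_W(\sigma)=\Lambda\bigl(1+O(N/M)\bigr)
\]
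for every test $(\sigma,W)$ of the given type that agrees with the
arrangement. If ballots are weak orders, $\pi_W$ has at most $r+4$ classes.

For rankings, the arrangement divides $C$ into words $\alpha,\gamma$ (and
$\beta$, for type I). Agreement means that $\sigma|_{C\cup W}$ is
$\alpha xy\beta uv\gamma$, $\alpha xyz\gamma$, or $\alpha uxyv\gamma$,
according to the type. For partitions, the arrangement fixes the class of each
member of $C$.
\end{lemma}

\begin{proof}
Let $e$ be the greatest degree of the nonzero rational functions $\psi_m$ of
this type. Write $\psi_m=m^e(\psi^*+O(1/m))$ for each small test of the type.
Choose one with $\psi^*\ne0$, and let $b_1,\dots,b_r$ be its unmarked
alternatives.

Replace $b_i$ by $n_iM$ clones, for positive integers $n_i$ chosen below. The
clones form $C$. In a ranking or a linear ballot they occupy the place of
$b_i$ consecutively, in order of their indices. In a partition or a weak
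ballot they all belong to the class of $b_i$. Identify the marked alternatives
with $W$. Put $Y\setminus W$ at the bottom of the ballot, in its lowest class
if it is a weak order. This defines the arrangement and $\pi_W$.

Suppose $U\subseteq C$ contains $t_i$ clones of $b_i$ for each $i$. The small
test on $W\cup U$ then depends, up to isomorphism, only on
$(t_1,\dots,t_r)$. Such sets contribute
$m^e\bigl(\kappa M^r+O(M^{r-1})\bigr)$ to \eqref{sum}, where
\[
\kappa=\sum_{t_1+\dots+t_r=r}\psi^*(t_1,\dots,t_r)
\prod_{i=1}^r\frac{n_i^{t_i}}{t_i!}.
\]
The coefficient of $n_1\cdots n_r$ is nonzero, so we can fix positive integers
$n_i$ with $\kappa\ne0$. There are $O(NM^{r-1})$ other sets $U$, and each
contributes $O(m^e)$. Take $\Lambda=\kappa m^eM^r$.
\end{proof}

All our reductions start from \emph{vertex cover member}: given a graph $H$ on
$\{1,\dots,n\}$, does vertex $1$ belong to some minimum vertex cover? This
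problem is $\PNP$-complete (Hemaspaandra et al., 2005). Equivalently, it asks
whether some largest independent set omits $1$. Put $c_1=1$, and $c_p=2$ for
$p>1$. For $\xi\in\{0,1\}^n$ let
\[
J(\xi)=\sum_pc_p\xi_p-3\sum_{pq\in E(H)}\xi_p\xi_q.
\]
The maximizers of $J$ are the independent sets of greatest weight. They all
have $\xi_1=0$ in a yes-instance, and they all have $\xi_1=1$ in a
no-instance. We also use the bipartite version
\[
J_2(\xi,\xi')=\sum_pc_p\xi_p-3\sum_{pq\in E(H),\,p<q}\xi_p\xi'_q
-3n\sum_p(\xi_p+\xi'_p-2\xi_p\xi'_p).
\]
If $\xi'_p\ne\xi_p$, then changing $\xi'_p$ gains $3n$ and loses at most
$3(n-1)$. So the maximizers of $J_2$ are the pairs $(\xi,\xi)$ with $\xi$
maximizing $J$.

\begin{proof}[Proof of Theorem \ref{hard}.1]
Total scores are polynomially bounded integers. Binary search for the best
score, followed by one more query to $\NP$, puts the winner problem in $\PNP$.

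For hardness, Lemma \ref{rank} and \eqref{sum} show that some type is present.
Take the first present type in the order I, II, III, and apply
Lemma \ref{stable}. In each case we specify a set $Y$ of size $N$ polynomial
in $n$, blocks, and an integer-valued target $\Phi$ on admissible outcomes.
Each background alternative is a block by itself. We check two properties.
\begin{itemize}
\item[(a)] Up to an additive constant, $\Phi$ is an integer combination of
functions of the form $\Gamma_W/\Lambda+O(N^2/M)$. The sum of the absolute
values of its coefficients is polynomial in $n$.
\item[(b)] For a designated pair of alternatives, every maximizer of $\Phi$
puts the first above the second in a yes-instance, and none does in a
no-instance.
\end{itemize}
These suffice. Choose $M$ polynomial in $n$ and large enough that the total
error in (a) is less than $1/2$. By neutrality,
$\Gamma_W=\sum_g\sgn(g)s(g^{-1}\pi_W,\cdot)$. We may thus apply
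Lemma \ref{control} to the corresponding combination of the $\Gamma_W$,
multiplied by the sign of $\Lambda$. Every winner of the resulting profile
maximizes $\Phi$, so by (b) any winner reveals the answer.

\medskip\noindent\emph{Type I.} Let $Y$ consist of ordered pairs
$L_0,\dots,L_n,R_0,\dots,R_n$, and arrange the blocks as
\[
\alpha\ L_0\cdots L_n\ \beta\ R_0\cdots R_n\ \gamma.
\]
Split $L_0$ and $R_0$ into singleton blocks in their given orders. Each other
pair is one block. For a pair $D$, let $\zeta(D)=1$ if it appears in its given
order, and $\zeta(D)=-1$ otherwise. Lemma \ref{stable} and the sign rule for
$\partial_W$ give
\[
\Gamma_{(L_p,R_q)}/\Lambda=\zeta(L_p)\zeta(R_q)+O(N/M).
\]
Since $\zeta(L_0)=\zeta(R_0)=1$, these products include the single signs.
Put $\xi_p=(1+\zeta(L_p))/2$ and $\xi'_p=(1+\zeta(R_p))/2$. Then
$\Phi=4J_2(\xi,\xi')$ satisfies (a), and (b) holds for the reverse of $L_1$.

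\medskip\noindent\emph{Type II, with type I absent.} Use the blocks
$\alpha\,t\,D\,\gamma$. Here $t$ is one alternative, and the block $D$
contains two alternatives $p',p''$ for each vertex $p$. For $x,y\in D$, write
$[x,y]=1$ if $x$ is above $y$, and $[x,y]=-1$ otherwise. By
Lemma \ref{rank}.1, $\Gamma_{(t,x,y)}(\sigma)$ is $[x,y]$ times the value of a
type II test that agrees with the arrangement. Hence
\[
\Gamma_{(t,x,y)}/\Lambda=[x,y]+O(N/M).
\]
We now use Karp's (1972) gadget for feedback arc set:
\[
\Phi=\sum_pc_p[p',p'']+3n\sum_{pq\in E(H)}\bigl([p'',q']+[q'',p']\bigr).
\]
This satisfies (a). All brackets in the second sum can equal $1$ at once.
Violating one costs $6n$, while the first sum varies by at most $4n$. So they
all equal $1$ in a maximizer.

The set $I=\{p:[p',p'']=1\}$ is then independent, since an edge $pq$ inside it
would force the cycle $p',p'',q',q'',p'$. Conversely, every independent set
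$I$ arises with all those brackets equal to $1$, by ranking
\[
\{p'':p\notin I\}>\{p':p\in I\}>\{p'':p\in I\}>\{p':p\notin I\}.
\]
The first sum is twice the weight of $I$, less a constant. Thus (b) holds for
$(1'',1')$.

\medskip\noindent\emph{Type III, with types I and II absent.} Consider any
ranking that has $Y$ between $\alpha$ and $\gamma$. For $W=(x,y,u,v)$, write
$s(\pi_W,\sigma)=\sum_Ph(P)$ by Lemma \ref{rank}.2. For $S$ disjoint from $W$,
let
\[
Q(S)=h(S\cup\{x,u\})-h(S\cup\{y,u\})-h(S\cup\{x,v\})+h(S\cup\{y,v\}).
\]
This is the value of a type III test with $S$ above the marked alternatives.
Applying $\partial_W$ to one prefix at a time gives
\[
\Gamma_W(\sigma)=\sum_P\bigl(1_P(x)-1_P(y)\bigr)
\bigl(1_P(u)-1_P(v)\bigr)\,Q(P\setminus W).
\]
At most $N$ terms are nonzero. For each of them $P\cap C$ is the set of
letters of $\alpha$, so $Q(P\setminus W)=\Lambda(1+O(N/M))$ by
Lemma \ref{stable}.

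Use the blocks $\alpha\,t\,D\,b\,b'\,\gamma$, where $t,b,b'$ are single
alternatives. Let $P_0,\dots,P_{|D|}$ be the initial segments of the ranking
of $D$. For distinct $x,u\in D$ we obtain
\begin{align*}
\Gamma_{(x,b,u,b')}/\Lambda&=\sum_i1_{P_i}(x)1_{P_i}(u)+O(N^2/M),\\
\Gamma_{(x,b,t,b')}/\Lambda&=\sum_i1_{P_i}(x)+O(N^2/M).
\end{align*}
Let $D$ consist of alternatives $0,1,\dots,n$ and $6n^2(n+1)$ fillers. For
$P\subseteq D$, let $\xi_p=1_P(p)$ and
\[
J_3(P)=J(\xi_1,\dots,\xi_n)+\xi_0+\xi_1-2\xi_0\xi_1.
\]
The maximizers of $J_3$ are the sets that maximize $J$ and have
$\xi_0\ne\xi_1$. The target $\Phi=\sum_iJ_3(P_i)$ satisfies (a).

Any two values of $J_3$ differ by at most $6n^2$. Rank a maximizing subset of
$\{0,\dots,n\}$ first, then the fillers, then the rest. At most $n+1$ initial
segments fail to maximize $J_3$, so $\Phi$ falls short of $(|D|+1)\max J_3$ by
at most $6n^2(n+1)$. A ranking with no maximizing segment falls short by at
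least $|D|+1$, which is more. Every maximizer of $\Phi$ therefore has a
maximizing segment. That segment contains $0$ but not $1$ in a yes-instance,
and $1$ but not $0$ in a no-instance. So (b) holds for $(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hard}.2]
Membership in $\PNP$ is as before, and it again suffices to check (a) and (b).
By Lemma \ref{part}, some type $(i,i')$ is present. Apply Lemma \ref{stable}.

Let $Y$ contain two spare alternatives for each class, together with disjoint
sets $L\supseteq\{x_1,\dots,x_n\}$ and $R\supseteq\{u_1,\dots,u_n\}$ of size
$2n$ each. The background and spare alternatives of each class form one block.
Insert $L$ as a block between those of classes $i$ and $i+1$, and $R$ between
those of classes $i'$ and $i'+1$. If $i=i'$, use the single block $L\cup R$.
Choose the class sizes so that each inserted block is split evenly between
its two classes.

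Let $\xi_p$ indicate that $x_p$ is in class $i$, and $\xi'_p$ that $u_p$ is in
class $i'$. Every $(\xi,\xi')$ occurs in an admissible outcome. Choose
distinct spares $x_0,y,u_0,v$ in classes $i,i+1,i',i'+1$ respectively, and put
$\xi_0=\xi'_0=1$. For $0\le p,q\le n$,
\[
\Gamma_{(x_p,y,u_q,v)}/\Lambda=\xi_p\xi'_q+O(N/M).
\]
If the product is $1$, this is Lemma \ref{stable}. If it is $0$, then a
transposition in $G_W$ fixes the outcome, so $\Gamma_W=0$. Thus
$\Phi=J_2(\xi,\xi')$ satisfies (a), and (b) holds for $(x_0,x_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{easy}]
For $m<r+4$, try all outcomes. Otherwise the total score is linear, and
polynomially many evaluations give the coefficients in \eqref{linearform}.
Maximizing it is an assignment problem. For the winner problem, also solve the
assignment problem with $x$ and $y$ fixed in each pair of places having $x$
above $y$, and compare the optima.

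Finally, if no type is present, the rule is linear by \eqref{sum} and
Lemmas \ref{rank} and \ref{part}. If some type is present,
Lemma \ref{stable} supplies a nonzero test, with members of $Y$ used to fill
any classes that are too small. So the rule is linear exactly when finitely
many explicit rational functions $\psi_m$ are zero.
\end{proof}

\section{The Borda Count and the $(j,k)$-Kemeny Rule}

We first justify Table 1. The rules in its first line are linear as defined.
Write $w_\pi(x,y)\in\{-1,0,1\}$ for the margin of a single ballot. For an
integer $p\ge0$, let $\rho(i,i')=\sgn(i'-i)|i'-i|^p$, with $\rho(i,i)=0$, and
\[
s(\pi,\sigma)=\sum_{\sigma(x)<\sigma(y)}\rho(\sigma(x),\sigma(y))\,w_\pi(x,y).
\]
This is Kemeny's score for $p=0$, and on rankings it gives the Borda count for
$p=1$. Suppose $\pi$ strictly prefers $x$ to $y$, but
$i=\sigma(y)<\sigma(x)=i'$. Swapping them gains
\[
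2\rho(i,i')+\sum_{z\ne x,y}\bigl(\rho(i,\sigma(z))-\rho(i',\sigma(z))\bigr)
\bigl(w_\pi(x,z)-w_\pi(y,z)\bigr)>0,
\]
so these rules are block Pareto. For rankings and a ballot with $x>y>z$, the
type II test has value $2(2-2^p)$, which is nonzero unless $p=1$. For
partitions, take $p=0$. If $j=2$ or $k=2$ the score is linear in the approval
or Borda scores, with coefficients depending only on the classes. If
$j,k\ge3$, a test of type $(1,2)$ on a ballot with $x>\{y,u\}>v$ has value
$1$.

The same swap strictly reduces Kendall's and Spearman's distances, so
minimizing a sum of their $p$th powers is block Pareto. At $\sigma=\pi$, the
type I values of these powers are $2^p-2$ and $4^p-2^{p+1}$. Both are nonzero
for $p\ge2$.

The setwise Kemeny distance counts the sets of size at most $r$, where
$r\ge2$, whose top member differs in $\pi$ and $\sigma$. Swapping adjacent
alternatives into agreement with $\pi$ strictly reduces it. A ranking that
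does not respect $B$ has a non-member immediately above a member, so this rule
is block Pareto too. The type II test on the last three places of
$\sigma=\pi$ has value $-1$.

\begin{example}
Sensitivity to cycles is not necessary for hardness. For linear ballots and
rankings, take
\[
s(\pi,\sigma)=m^4\sum_x\pi(x)\sigma(x)
+\sum_{\{x,y\}}|\pi(x)-\pi(y)|\,|\sigma(x)-\sigma(y)|.
\]
Swapping a pair into agreement with $\pi$ gains at least $m^4$ in the first
term, which exceeds the range of the second. So the rule is block Pareto. The
score is a sum over prefixes, so all tests of types I and II vanish. At
$\sigma=\pi$ a type III test has value $4$, and the rule is $\PNP$-complete.
\end{example}

A ranking rule satisfies \emph{cancellation} if all rankings win whenever all
pairwise margins are zero. Young (1974) used the corresponding axiom to
characterize the Borda winners. For rankings it leaves infinitely many local
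rules, including those just defined by $\rho$. Tractability selects one of
them.

\begin{theorem}
Consider a local, block Pareto ranking rule on linear ballots that satisfies
cancellation. Either it ranks by Borda score for all $m\ge r+4$, with ties
broken in every possible way, or its winner problem is $\PNP$-complete.
\end{theorem}

\begin{proof}
By Theorem \ref{hard} we may assume that the rule is linear. Neutrality then
gives $s(\pi,\sigma)=\sum_xc(\pi(x),\sigma(x))$ for some matrix $c$. Two
profiles with equal margins have total scores that differ by a constant. To
see this, add the reverse of one of them to both, and use cancellation.

Put $b_t(i)=c(t,i)-c(t+1,i)$. Swapping $x,y$ in ballot places $t,t+1$ reduces
the score by $b_t(\sigma(x))-b_t(\sigma(y))$. Its effect on the margins does
not depend on $t$. So the expressions for $t$ and for $1$ differ by a constant
independent of $\sigma$, and this constant is zero by antisymmetry. Hence
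$b_t-b_1$ is constant. Up to a constant, the total score is therefore
\[
\sum_x\operatorname{Borda}(x)\,b_1(\sigma(x)).
\]
Apply the block Pareto condition to the profile of all orders with $B$ on top.
It shows that each of the first $|B|$ values of $b_1$ exceeds each later
value. So $b_1$ is strictly decreasing, and the winners are the rankings
sorted by Borda score.
\end{proof}

So far we have restricted the rule. Zwicker (2018) also asks about
restricting the profile. Every antisymmetric weight function decomposes
uniquely as
\[
w(x,y)=\theta(x)-\theta(y)+w_{\mathrm{cycle}}(x,y),
\qquad \theta(x)=\frac1m\sum_yw(x,y),
\]
where $w_{\mathrm{cycle}}$ has zero row sums. A \emph{simple cycle} has weight
$1$ on the arcs of a directed cycle with no repeated vertex, weight $-1$ on
their reverses, and weight $0$ elsewhere. The problem \emph{max $k$-OP} asks
whether $\sum_{\sigma(x)<\sigma(y)}w(x,y)$ can reach a given threshold, where
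$\sigma$ has $k$ nonempty classes \emph{of any sizes}. The $(3,3)$-Kemeny rule
maximizes this sum for $k=3$ and the margins of three-class ballots. Zwicker
tentatively conjectured that it is tractable when $w_{\mathrm{cycle}}$ is a
sum of one or two simple cycles.

\begin{theorem}
\begin{enumerate}
\item For fixed $k$, max $k$-OP is in $P$ when $w_{\mathrm{cycle}}$ is a
multiple of one simple cycle.
\item Max $3$-OP is $\NP$-complete even when $w$ is the sum of two simple
cycles.
\end{enumerate}
\end{theorem}

Both parts transfer to finding a $(3,3)$-Kemeny winner. For the second, use
Zwicker's observation that the ballots $x>y>\text{rest}$ and
$\text{rest}>x>y$ together add $2$ to $w(x,y)$ and change no other pair.
Thus $2w$ is the margin of a polynomial-size profile.

\begin{proof}
(1) Try each of the polynomially many vectors of class sizes. Once the sizes
are fixed, the $\theta$ terms contribute, for each $x$, the product of
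$\theta(x)$ and a number that depends only on its class. Process the
alternatives along the cycle, followed by those off it. A dynamic program
need only remember the classes of the first and the latest alternative, and
the number placed in each class so far.

(2) Membership in $\NP$ is clear. For an arc $x\to y$, let
$d\in\{-1,0,1\}$ be the residue of $\sigma(y)-\sigma(x)$ modulo $3$. Then
\[
3\sgn(\sigma(y)-\sigma(x))=2(\sigma(y)-\sigma(x))+d.
\]
A cycle therefore scores one third of the sum of its residues. A cycle of
length $3t$ scores at most $t$, with equality exactly when all residues are
$1$. A cycle of length $7$ scores at most $2$, with equality exactly when one
residue is $0$ and the others are $1$.

We reduce from $3$-colorability, which is $\NP$-complete (Garey, Johnson, \&
Stockmeyer, 1976). Let $H$ have at least two edges and no isolated vertex. For
each vertex $v$ create a cycle of length $3\deg(v)$, and call every third
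vertex on it a \emph{port}. For each edge $uv$ create a $7$-cycle through an
unused port of $u$, four new vertices, an unused port of $v$, and one new
vertex. Let $w$ be the sum of all these cycles.

When a vertex cycle reaches its bound, its ports share a class, and any class
is possible. An edge cycle can reach its bound exactly when the classes of its
ports differ by $4$ or $5$ modulo $3$, that is, when they are different. So
the sum of the bounds is attainable exactly when $H$ is $3$-colorable.

It remains to write $w$ as a sum of two simple cycles. The vertex cycles
$A_1,\dots,A_p$ are pairwise disjoint, as are the edge cycles
$B_1,\dots,B_q$. Each $A_i$ has an arc $a_i\to a_i'$ whose ends lie on no edge
cycle. Replace these arcs by $a_i\to a'_{i+1}$, with indices modulo $p$. This
joins the $A_i$ into one simple cycle $A^*$. The arcs $a_i\to a'_i$ and
$a'_{i+1}\to a_i$ form another simple cycle $Z_A$, and
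$A^*+Z_A=\sum_iA_i$. Construct $B^*$ and $Z_B$ in the same way, from arcs
$b_i\to b'_i$ whose ends lie on no vertex cycle. Then $A^*$ is disjoint from
$Z_B$, and $B^*$ is disjoint from $Z_A$.

Join $A^*$ and $Z_B$ into a simple cycle by replacing $a_p\to a'_1$ and
$b'_1\to b_q$ with $a_p\to b_q$ and $b'_1\to a'_1$. Join $B^*$ and $Z_A$ by
replacing $b_q\to b'_1$ and $a'_1\to a_p$ with $b_q\to a_p$ and
$a'_1\to b'_1$. The four removed arcs cancel in pairs, and so do the four
added arcs. The two resulting cycles therefore sum to $w$.
\end{proof}

\section{Connections: Other Dichotomies and Future Work}

The closest earlier result is Zwicker's (2018) classification of the
$(j,k)$-Kemeny rules, and his cyclic component is the model for our type II
test. Bartholdi et al.\ (1989) also obtained an axiomatic hardness theorem, by
way of Young and Levenglick (1978), but its axioms single out Kemeny's rule.

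Jonsson and Krokhin (2007) proved a related dichotomy for constraint problems
with signed weights over a fixed finite domain, where the tractable
constraints are essentially unary. Bodirsky, Bonnet, and Semani\v{s}inov\'a
(2024) classified valued constraint problems over the rational order. In both
settings an instance chooses its constraints one at a time. A ballot acts on
all $r$-sets at once, and this can make a sum of nonlinear terms linear, as in
Spearman's distance. Our tests are akin to conditions for linearizing a
quadratic assignment problem (Kabadi \& Punnen, 2011). Treating a pattern
count as a polynomial in the numbers of clones is a familiar device in
extremal graph theory (Erd\H{o}s, Lov\'asz, \& Spencer, 1979).

The classification has limits. Some assumption like locality is necessary.
The rule that returns the most frequently submitted rankings is neutral, block
Pareto, nonlinear, and easy to compute. We do not know whether the block
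Pareto condition can be dropped, and we have not classified pairwise rules
with arbitrary non-polynomial position weights. For partitions, our hardness
theorem needs the class sizes to be prescribed.

Finally, our reductions use polynomially many voters. Kemeny's rule is now
known to be hard with only three (Peters, 2026; Madarasi, 2026). Does every
nonlinear, local, block Pareto ranking rule on linear ballots become hard at
some fixed number of voters?

\section*{References}
\begingroup\small\parindent0pt\parskip3pt

Bartholdi, J., Tovey, C., \& Trick, M. (1989). Voting schemes for which it can
be difficult to tell who won the election. \emph{Social Choice and Welfare, 6}.

Bodirsky, M., Bonnet, \'E., \& Semani\v{s}inov\'a, \v{Z}. (2024). Temporal
valued constraint satisfaction problems. arXiv preprint.

Conitzer, V., Rognlie, M., \& Xia, L. (2009). Preference functions that score
rankings and maximum likelihood estimation. \emph{IJCAI}.

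Debord, B. (1987). Caract\'erisation des matrices des pr\'ef\'erences nettes
et m\'ethodes d'agr\'egation associ\'ees. \emph{Math\'ematiques et Sciences
Humaines, 97}.

Erd\H{o}s, P., Lov\'asz, L., \& Spencer, J. (1979). Strong independence of
graphcopy functions. In \emph{Graph Theory and Related Topics}.

Garey, M., Johnson, D., \& Stockmeyer, L. (1976). Some simplified NP-complete
graph problems. \emph{Theoretical Computer Science, 1}.

Gilbert, H., Portoleau, T., \& Spanjaard, O. (2022). Beyond pairwise
comparisons in social choice: A setwise Kemeny aggregation problem.
\emph{Theoretical Computer Science, 904}.

Hemaspaandra, E., Spakowski, H., \& Vogel, J. (2005). The complexity of Kemeny
elections. \emph{Theoretical Computer Science, 349}.

Itoh, T., Takei, Y., \& Tarui, J. (2000). On permutations with limited
independence. \emph{SODA}.

Jonsson, P., \& Krokhin, A. (2007). Maximum $H$-colourable subdigraphs and
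constraint optimization with arbitrary weights. \emph{Journal of Computer and
System Sciences, 73}.

Kabadi, S., \& Punnen, A. (2011). An $O(n^4)$ algorithm for the QAP
linearization problem. \emph{Mathematics of Operations Research, 36}.

Karp, R. (1972). Reducibility among combinatorial problems. In
\emph{Complexity of Computer Computations}.

Lederer, P., Peters, D., \& W\k{a}s, T. (2024). The squared Kemeny rule for
averaging rankings. \emph{ACM EC}.

Madarasi, P. (2026). The complexity of Kemeny aggregation with three rankings.
arXiv:2607.28588.

McGarvey, D. (1953). A theorem on the construction of voting paradoxes.
\emph{Econometrica, 21}.

Myerson, R. (1995). Axiomatic derivation of scoring rules without the ordering
assumption. \emph{Social Choice and Welfare, 12}.

Peters, D. (2026). Kemeny rank aggregation is NP-hard for three voters.
arXiv:2607.25540.

Young, H. P. (1974). An axiomatization of Borda's rule. \emph{Journal of
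Economic Theory, 9}.

Young, H. P., \& Levenglick, A. (1978). A consistent extension of Condorcet's
election principle. \emph{SIAM Journal on Applied Mathematics, 35}.

Zwicker, W. S. (2008). Consistency without neutrality in voting rules: When is
a vote an average? \emph{Mathematical and Computer Modelling, 48}.

Zwicker, W. S. (2018). Cycles and intractability in a large class of
aggregation rules. \emph{Journal of Artificial Intelligence Research, 61},
407--431.

\endgroup
\end{document}
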